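\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\para}{\mathbin{\|}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dual}{{\mathsf{d}}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\EXP}{\mathrm{EXPTIME}}
\newcommand{\Pip}[1]{\Pi^{\mathrm{p}}_{#1}}
\newcommand{\Sip}[1]{\Sigma^{\mathrm{p}}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Complexity of Game Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Parikh's game logic describes what two players can enforce in games
  whose atomic moves are multirelations. We show that its
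  satisfiability problem, and that of the full monotone
  $\mu$-calculus, is $\Pip2$-complete. The best previous upper bound
  was $\EXP$. Both problems become $\Sip3$-complete with the universal
  modality, and $\NP$-complete at each fixed alternation depth. The
  upper bounds come from a game whose moves are obtained by composing
  two multirelations in parallel.
\end{abstract}


\section{Introduction}\label{S:introduction}

A multirelation assigns a family of sets of states to each state $w$.
It describes one round of a game: one player selects a pair $(w,A)$,
and her opponent selects the next state from $A$. Parikh's game
logic~\cite{Parikh85} builds compound games from such rounds by
choice, sequential composition, tests, iteration and an operation that
swaps the players. It extends Peleg's concurrent dynamic
logic~\cite{Peleg87} and is in turn a fragment of the monotone
$\mu$-calculus. Since iteration and swapping can be nested, it reaches
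all levels of the fixpoint alternation hierarchy~\cite{Berwanger03}.

Satisfiability in game logic has been known to be decidable since
1985, by a translation into the relational
$\mu$-calculus~\cite{Parikh85}. A refinement of this translation
places it in $\EXP$~\cite{Pauly01,PaulyParikh03}. If atomic games are
restricted to binary relations, the logic contains propositional
dynamic logic and the bound is tight~\cite{FischerLadner79}. Under
Parikh's own semantics, however, no matching lower bound has been
found.

Fragments are known to be much easier. Vardi~\cite{Vardi89} proved
that monotone modal logic without fixpoints is $\NP$-complete.
Hausmann and Schr\"oder~\cite{HausmannS20} extended this to the
alternation-free fragments of game logic and of the monotone
$\mu$-calculus, even with the universal modality. They asked whether
the $\NP$ bound extends to the full calculus, and recorded $\EXP$ as
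the best bound available for it. We know of no later improvement.

This article determines the complexity of both logics. It is the same
for the two, and the problems are complete for the following classes.
\begin{center}
\begin{tabular}{l|cc}
  & fixed alternation depth & unrestricted\\
  \hline
  satisfiability & $\NP$ & $\Pip2$\\
  satisfiability under global assumptions & $\NP$ & $\Pip2$\\
  satisfiability with the universal modality & $\NP$ & $\Sip3$
\end{tabular}
\end{center}
So the question of Hausmann and Schr\"oder has a negative answer
unless $\NP=\coNP$, and game logic is not $\EXP$-hard unless
$\EXP=\Pip2$.

Our notation follows the treatment of alternation by Furusawa and
Struth~\cite{FurusawaS16}. In their algebra, union combines the
choices of one player and parallel composition those of the other.
Terminal pairs $(w,\emptyset)$ record success, and up-closure is
parallel composition with the universal multirelation. We apply these
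operations to the formula whose satisfiability is in question. The
argument has four parts.

First, we summarise all that a formula can demand of a single state by
a multirelation from its nodes to sets of modal obligations. Only two
obligations pass to any one successor state. One step in the
construction of a model is therefore described by the parallel
composition of two such multirelations.

Second, we analyse the infinite threads through a sequence of such
steps. Either two threads eventually run side by side, or there is
just one. Two parity conditions and two stored priorities cover both
cases. This replaces the usual exponential determinisation and gives a
game with polynomially many positions.

Third, we pass to the up-closure of this game and find that the
refuting player can follow a linear order on positions. Such an order
is a short certificate of unsatisfiability whose correctness is a
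$\coNP$ property.

Finally, we show that two threads running side by side can force a
model to contain all assignments to a block of propositional
variables. This gives the matching lower bounds, with a single atomic
game. By an analogue of the correspondence between terminal elements, vectors and
subidentities in~\cite{FurusawaS16}, it follows that the equational
theory of up-closed multirelations with zero, union, composition, dual
and iteration is $\Sip2$-complete.

Several ingredients come from earlier work. Satisfiability games for
fixpoint logics are due to Niwi\'nski and
Walukiewicz~\cite{NiwinskiW96}. That two formulas suffice at a
monotone modal step is Vardi's observation, and Hausmann and
Schr\"oder already used it to bound the number of positions. Filiot,
Joseph, P\'erez and Sunny~\cite{FiliotJPS26} use linear orders as
certificates for Rabin games with symbolically given moves, and
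Ohlmann~\cite{Ohlmann23} extracts orders from positional strategies in
great generality; we include a short proof of the variant we need. The
priorities in our lower bound are adapted from the proof by
Chatterjee, Henzinger and Piterman~\cite{ChatterjeeHP07} that games
with a conjunction of two parity conditions are $\coNP$-hard. Parity
conditions were first expressed in game logic by
Berwanger~\cite{Berwanger03}.

Sections~\ref{S:basic} and~\ref{S:parity} fix notation and state the
published results that we use. Sections~\ref{S:onestep}
and~\ref{S:threads} study single steps and infinite threads, which
Section~\ref{S:game} combines into the satisfiability game. The upper
and lower bounds are proved in Sections~\ref{S:upper}
and~\ref{S:lower}. Section~\ref{S:variants} treats the universal
modality and bounded alternation, Section~\ref{S:algebra} the
equational theory, and Section~\ref{S:conclusion} concludes.


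\section{Multirelations and Game Logic}\label{S:basic}

A \emph{multirelation} from $X$ to $Y$ is a subset of $X\times 2^Y$.
As in~\cite{Peleg87,FurusawaS16}, the \emph{parallel composition} of
two such multirelations is
\begin{equation*}
  R\para S=\{(x,A\cup B)\mid (x,A)\in R\wedge (x,B)\in S\}.
\end{equation*}
We write $U=X\times 2^Y$. Then $R\para U$ is the \emph{up-closure} of
$R$: it consists of the pairs $(x,B)$ such that $(x,A)\in R$ for some
$A\subseteq B$. Pairs $(x,\emptyset)$ are called \emph{terminal}.

A multirelation $R$ from $W$ to $W$ acts on sets $Y\subseteq W$ by
\begin{equation*}
  \dia{R}Y=\{w\mid \exists A.\ (w,A)\in R\wedge A\subseteq Y\},\qquad
  [R]Y=\{w\mid \forall A.\ (w,A)\in R\Rightarrow A\cap Y\neq\emptyset\}.
\end{equation*}
These operators are monotone and De Morgan dual to each other.

\begin{lemma}\label{P:basic}
  Let $R$ and $S$ be multirelations on $W$, and let $Y,Z\subseteq W$.
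  Then
  \begin{enumerate}
  \item $\dia{R\para S}Y=\dia{R}Y\cap\dia{S}Y$,
  \item $\dia{R\para U}Y=\dia{R}Y$,
  \item $\dia{R}Y\cap[R]Z\neq\emptyset$ implies $Y\cap Z\neq\emptyset$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), $A\cup B\subseteq Y$ holds if and only if $A\subseteq Y$
  and $B\subseteq Y$. This implies (2), as $\dia{U}Y=W$. In (3), some
  set $A$ is contained in $Y$ and meets $Z$.
\end{proof}

The formulas and games of \emph{game logic} are generated from
propositional letters $p$ and atomic games $a$ by
\begin{equation*}
  \varphi::=\bot\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia{\gamma}\varphi,
  \qquad
  \gamma::=a\mid\varphi?\mid\gamma;\gamma\mid\gamma\cup\gamma\mid\gamma^\dual\mid\gamma^\ast.
\end{equation*}
A \emph{model} consists of a set $W$ of states, a multirelation $R_a$
on $W$ for each $a$, and a set $\sem{p}\subseteq W$ for each $p$. The
boolean connectives have their usual meaning,
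$\sem{\dia{\gamma}\varphi}=\dia{\gamma}\sem{\varphi}$, and
\begin{gather*}
  \dia{a}Y=\dia{R_a}Y,\qquad
  \dia{\varphi?}Y=\sem{\varphi}\cap Y,\qquad
  \dia{\gamma;\delta}Y=\dia{\gamma}\dia{\delta}Y,\\
  \dia{\gamma\cup\delta}Y=\dia{\gamma}Y\cup\dia{\delta}Y,\qquad
  \dia{\gamma^\dual}Y=W\setminus\dia{\gamma}(W\setminus Y),\qquad
  \dia{\gamma^\ast}Y=\mu Z.\ Y\cup\dia{\gamma}Z.
\end{gather*}
Parikh takes each $R_a$ to be up-closed, which makes no difference by
Lemma~\ref{P:basic}(2). We abbreviate
$\gamma\cap\delta=(\gamma^\dual\cup\delta^\dual)^\dual$ and
$\varphi!=((\neg\varphi)?)^\dual$, so that
$\dia{\gamma\cap\delta}Y=\dia{\gamma}Y\cap\dia{\delta}Y$ and
$\dia{\varphi!}Y=\sem{\varphi}\cup Y$.

The \emph{monotone $\mu$-calculus} is interpreted over the same
models. Its formulas are built from $\top$, $\bot$, literals and
variables by $\vee$, $\wedge$, $\dia{a}$, $[a]$ and the fixpoint
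operators $\mu$ and $\nu$. Negation of closed formulas is defined by
duality.

A closed formula is \emph{satisfiable} if it holds at some state of
some model. It is satisfiable \emph{under the global assumption}
$\psi$ if the model can be chosen so that $\psi$ holds at every state.
For the $\mu$-calculus, \emph{alternation depth} has its usual
meaning~\cite{Wilke01}. For game logic it is the greatest length of a
chain of nested iterations, not separated by tests, in which
consecutive members are separated by an odd number of duals.


\section{Parity Formulas and Graph Games}\label{S:parity}

Both logics can be presented by graphs. All games below are played by
Eve and Adam, and a player who cannot move loses. We write
$[K]=\{0,\dots,K\}$, and we call a bounded infinite sequence of
natural numbers \emph{even} if its limit superior is even.

A \emph{parity formula} $G$ is a finite directed graph with node set
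$V$ and a priority map $\Omega:V\to[K]$, where $K\ge 2$ is even. Each
node has a type. \emph{Leaves} have no successor and are of type
$\top$, $\bot$, $p$ or $\neg p$. Nodes of type $\vee$ or $\wedge$ have
one or two successors. A \emph{modal} node $m$ is of type $\dia{a}$ or
$[a]$ and has one successor $m^+$. The size of $G$ is $|V|+K$. Cycles
without modal nodes are allowed.

Given a model, the \emph{evaluation game} proceeds from
$(w,v)\in W\times V$ as follows. At a leaf it ends, and Eve wins if
and only if the leaf is true at $w$. At a $\vee$-node Eve, and at a
$\wedge$-node Adam, replaces $v$ by a successor. At a node of type
$\dia{a}$, Eve chooses $(w,A)\in R_a$, Adam chooses $w'\in A$, and
play continues from $(w',v^+)$. At a node of type $[a]$ these two
roles are exchanged. Eve wins an infinite play if and only if the
priorities of its nodes form an even sequence. We write $w\models v$
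if she has a winning strategy from $(w,v)$.

\begin{proposition}[\cite{HansenKMV17,Wilke01,CirsteaKP11}]\label{P:translation}
  From a formula $\varphi$ of game logic, or a closed formula
  $\varphi$ of the monotone $\mu$-calculus, one can compute in
  polynomial time a parity formula with a node $r$ such that
  $\sem{\varphi}=\{w\mid w\models r\}$ in every model. The number $K$
  grows at most linearly with the alternation depth of $\varphi$.
\end{proposition}

For the $\mu$-calculus, the graph is the syntax tree with edges from
variables back to their binders. For game logic, one pushes negations
and duals inwards and takes the flow graph, in which the two branches
of a choice share their continuation. Our upper bounds are proved for
parity formulas, so they also hold when a $\mu$-calculus formula is
measured by the size of its closure~\cite{KupkeMV20}.

We need three classical facts about games on graphs. Recall that a
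Muller condition determines the winner from the set of colours seen
infinitely often. The root of its \emph{Zielonka tree} is the set of
all colours, and the children of a node are its maximal nonempty
subsets that are won by the other player.

\begin{theorem}\label{P:classical}
  \begin{enumerate}
  \item Parity games with finitely many priorities are determined on
    arbitrary graphs. Each player has a single positional strategy
    that wins from all of that player's winning
    positions~\textup{\cite{EmersonJutla91,Zielonka98}}.
  \item A player who wins a game with a Rabin objective on a finite
    graph has a positional winning
    strategy~\textup{\cite{Klarlund94,Zielonka98}}.
  \item Muller games on finite graphs are determined. The winner needs
    no more memory states than the Zielonka tree has
    leaves~\textup{\cite{DziembowskiJW97}}.
  \end{enumerate}
\end{theorem}

A \emph{double parity game} consists of a finite set $Q$ of positions,
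an initial position $q^0$, a multirelation $M$ on $Q$ and two
colourings $c_1,c_2:Q\to[2K]$. At $q$, Eve chooses $(q,A)\in M$ and
Adam chooses the next position from $A$. In particular, a terminal
pair wins for Eve at once. She wins an infinite play if and only if
both of its colour sequences are even.

\begin{lemma}\label{P:double}
  Every double parity game is determined. Moreover,
  \begin{enumerate}
  \item if Adam wins, he has a winning strategy that depends only on
    the set offered to him,
  \item if Eve wins, she has a winning strategy with at most $4^K$
    memory states.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Regard the game as played on a bipartite graph in which Eve owns $Q$
  and Adam owns $2^Q$. Give Adam's vertices the colour $(0,0)$, and
  lead dead ends to sinks of colour $(0,0)$ or $(1,1)$, according to
  the winner. This is a Muller game, and hence determined.

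  Adam's objective is that, for some $i$ and some odd $k$, the value
  of $c_i$ is $k$ infinitely often and greater than $k$ only finitely
  often. This is a Rabin objective, which gives (1).

  The Zielonka tree has root $[2K]\times[2K]$. A node $[k]\times[l]$
  with $k$ and $l$ even has at most two children, $[k-1]\times[l]$ and
  $[k]\times[l-1]$. Each of these has a single child, obtained by
  lowering the odd bound once more. So the tree is binary and branches
  at most $2K$ times along any path, which gives (2).
\end{proof}


\section{One-Step Multirelations}\label{S:onestep}

Fix a parity formula $G$. This section describes the part of an
evaluation that takes place between two modal steps. No model is
needed for this.

A \emph{valuation} $\lambda$ assigns truth values to the letters of
$G$. A \emph{choice function} $f$ selects a successor of each
$\vee$-node. Let $G_f$ be obtained from $G$ by deleting the unselected
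edges out of $\vee$-nodes and all edges out of modal nodes. Paths may
repeat nodes and may have length zero. We call $f$ \emph{safe} for
$(\lambda,v)$ if every leaf reachable from $v$ in $G_f$ is true under
$\lambda$, and every infinite path from $v$ in $G_f$ has an even
priority sequence.

An \emph{exit} is a pair $(m,k)$ of a modal node and a priority. Let
$\Ex_f(v)$ be the set of exits $(m,k)$ such that some path from $v$ to
$m$ in $G_f$ has greatest priority $k$, both ends included. The
\emph{one-step multirelation} for $\lambda$ relates nodes to sets of
exits:
\begin{equation*}
  S_\lambda=\{(v,\Ex_f(v))\mid f\text{ is safe for }(\lambda,v)\}.
\end{equation*}
It may have exponentially many pairs, but each pair has a short
description.

\begin{lemma}\label{P:local}
  Given $G$, $\lambda$, $f$ and $v$, one can in polynomial time
  \begin{enumerate}
  \item decide whether $f$ is safe for $(\lambda,v)$,
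  \item compute $\Ex_f(v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $G_f^k$ be the subgraph of $G_f$ on the nodes of priority at
  most $k$. Some infinite path from $v$ fails to be even if and only
  if a node $x$ of odd priority is reachable from $v$ in $G_f$ and
  lies on a cycle of $G_f^{\Omega(x)}$. Likewise, $(m,k)\in\Ex_f(v)$
  if and only if $G_f^k$ has paths from $v$ to $x$ and from $x$ to $m$
  for some $x$ of priority $k$. These conditions, and the one on
  leaves, are reachability questions.
\end{proof}


\section{Matches and Threads}\label{S:threads}

We evaluate two nodes at a time, and keep them in \emph{slots} $1$
and $2$. A \emph{tagged exit} $(j,m,k)$ is an exit $(m,k)$ together
with the slot $j$ from which it comes. A \emph{match} is an ordered
pair $(e_1,e_2)$ of tagged exits $e_i=(j_i,m_i,k_i)$ such that
$j_1\le j_2$ and the types of $m_1$ and $m_2$ are $\dia{a}$ and $[a]$,
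in either order, for the same $a$. The match is \emph{straight} if
$(j_1,j_2)=(1,2)$. Otherwise $j_1=j_2=j$, and it is a \emph{split
  from} $j$.

The set of \emph{positions} is $Q=V^2\times[K]^2\times[2K]^2$. In a
position $q=(u_1,u_2,h_1,h_2,c_1,c_2)$, the node $u_i$ occupies
slot $i$, the number $h_i$ records the greatest priority in that slot
from the last split onwards, and $c_1$ and $c_2$ are the colours. A
match acts on positions by
\begin{equation*}
  q[e_1,e_2]=
  \begin{cases}
    (m_1^+,\ m_2^+,\ \max(h_1,k_1),\ \max(h_2,k_2),\ k_1,\ k_2)
      &\text{if it is straight},\\
    (m_1^+,\ m_2^+,\ k_1,\ k_2,\ K+h_j,\ K+h_j)
      &\text{if it is a split from $j$}.
  \end{cases}
\end{equation*}

Consider an infinite sequence of matches $(e_1^t,e_2^t)_{t\ge0}$,
where $e_i^t=(j_i^t,m_i^t,k_i^t)$. A \emph{thread} is a sequence
$(i_t)_{t\ge0}$ of slots such that
\begin{equation*}
  i_t=j^t_{i_{t+1}}\qquad\text{for all }t.
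\end{equation*}
Its priority at time $t$ is $k^t_{i_{t+1}}$, and it is \emph{even} if
these priorities form an even sequence. Each $i_t$ is determined by
$i_{t+1}$. So a sequence that is defined, and satisfies the equation,
from some time onwards extends backwards to a unique thread.

The following fact is the reason why no exponential construction is
needed.

\begin{proposition}\label{P:threads}
  Let $(q^t)_{t\ge 0}$ be positions with $q^{t+1}=q^t[e_1^t,e_2^t]$
  for all $t$. Both colour sequences of $(q^t)_{t\ge0}$ are even if
  and only if every thread is even.
\end{proposition}
\begin{proof}
  Suppose first that there are finitely many splits. After the last
  one, the thread equation reads $i_t=i_{t+1}$. Hence there are
  exactly two threads, one eventually in each slot. The thread in slot
  $i$ eventually has priority $k_i^t$ at time $t$, and this is the
  colour $c_i$ of $q^{t+1}$. The claim follows.

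  Now suppose that splits occur at the times $t_0<t_1<\cdots$, the one
  at $t_n$ being from slot $j(n)$. The thread equation reads
  $i_{t_n}=j(n)$ at these times and $i_t=i_{t+1}$ at all others. So
  there is exactly one thread, and it satisfies
  \begin{equation*}
    i_t=j(n+1)\qquad\text{for }t_n<t\le t_{n+1}.
  \end{equation*}
  Put $j=j(n+1)$. The greatest priority of the thread at the times
  $t_n\le t<t_{n+1}$ is then
  \begin{equation*}
    H_n=\max\{k^t_j\mid t_n\le t<t_{n+1}\}.
  \end{equation*}
  The component $h_j$ is set to $k_j^{t_n}$ by the split at $t_n$, and
  the following straight matches take maxima. Its value in
  $q^{t_{n+1}}$ is therefore $H_n$, and both colours of the next
  position are $K+H_n$. Colours produced by straight matches are at
  most $K$. Hence both colour sequences have limit superior
  $K+\limsup_n H_n$. Since $K$ is even and $\limsup_n H_n$ is the
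  limit superior of the priorities of the thread, the claim follows
  again.
\end{proof}


\section{The Satisfiability Game}\label{S:game}

We now compose the one-step multirelations of the two slots in
parallel. With $u_i$ denoting the node in slot $i$ of $q$, define
\begin{align*}
  S_{\lambda,i}&=\{(q,\{i\}\times E)\mid q\in Q\wedge(u_i,E)\in S_\lambda\},\\
  T&=\bigcup_\lambda\ (S_{\lambda,1}\para S_{\lambda,2}),\\
  M&=\bigl\{\bigl(q,\{q[e_1,e_2]\mid (e_1,e_2)\in B\times B\text{ is a match}\}\bigr)
     \bigm| (q,B)\in T\bigr\}.
\end{align*}
The union lets Eve choose the valuation. The parallel composition
makes her answer for the obligations of both slots under that
valuation. For a node $r$, the \emph{satisfiability game}
$\Gamma(G,r)$ is the double parity game on $Q$ with moves $M$ and
initial position $q^0=(r,r,0,0,0,0)$.

A \emph{witness} at $q$ is a triple $(\lambda,f_1,f_2)$ such that
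$f_i$ is safe for $(\lambda,u_i)$, for $i=1,2$. It determines a pair
$(q,B)\in T$ and thus a pair $(q,A)\in M$, and every pair in $M$
arises in this way. By Lemma~\ref{P:local}, witnesses can be
recognised, and the set $A$ computed, in polynomial time.

\begin{proposition}\label{P:sound}
  If $w_0\models r$ in some model, then Eve wins $\Gamma(G,r)$.
\end{proposition}
\begin{proof}
  By Theorem~\ref{P:classical}(1), Eve has a positional strategy
  $\sigma$ in the evaluation game that wins from all her winning
  positions. For a state $w$, let $\lambda_w$ be its valuation. Let
  $f_w$ select the successor prescribed by $\sigma$ at each
  $\vee$-node $v$ with $w\models v$, and any successor at the other
  $\vee$-nodes. If $w\models v$, then every path from $v$ in $G_{f_w}$
  is a partial or complete play from $(w,v)$ that follows $\sigma$.
  Hence $f_w$ is safe for $(\lambda_w,v)$, and $w\models m$ for all
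  $(m,k)\in\Ex_{f_w}(v)$.

  In $\Gamma(G,r)$, Eve keeps track of a state $w_t$ that satisfies
  the nodes $u_1^t$ and $u_2^t$ of the current position $q^t$. She
  plays the move with witness $(\lambda_{w_t},f_{w_t},f_{w_t})$. If
  Adam can reply, his reply is $q^t[e_1^t,e_2^t]$ for a match of
  tagged exits supplied by this witness, and Eve fixes such a match.

  Let $m$ be the node of type $\dia{a}$ in this match and $m'$ that of
  type $[a]$. Both are satisfied at $w_t$. At $(w_t,m)$, the strategy
  $\sigma$ chooses some $(w_t,A)\in R_a$. Adam may choose the same
  pair at $(w_t,m')$, and then $\sigma$ chooses some $w_{t+1}\in A$.
  So the steps from $(w_t,m)$ to $(w_{t+1},m^+)$ and from $(w_t,m')$
  to $(w_{t+1},(m')^+)$ both follow $\sigma$. In particular, $w_{t+1}$
  satisfies both nodes of $q^{t+1}$, and Eve is never stuck.

  Let $(i_t)$ be a thread of an infinite play. For each $t$, the
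  tagged exit $e^t_{i_{t+1}}$ has the form $(i_t,m,k)$. So there is a
  path in $G_{f_{w_t}}$ from $u^t_{i_t}$ to $m$ with greatest priority
  $k$, and it can be continued by a modal step to
  $(w_{t+1},u^{t+1}_{i_{t+1}})$ that follows $\sigma$. These finite
  segments concatenate to an infinite play from $(w_0,r)$ that follows
  $\sigma$. The priorities of the thread are the maxima of the
  segments, so the thread is even. Eve wins by
  Proposition~\ref{P:threads}.
\end{proof}

The converse gives some extra information about the model.

\begin{proposition}\label{P:model}
  If Eve wins $\Gamma(G,r)$, then there is a model in which
  \begin{enumerate}
  \item some state satisfies $r$,
  \item every state satisfies $r$ or the successor of some modal node,
  \item there are at most $4^K|Q|$ states, and for each state $s$
    there are at most $2|V|(K+1)$ pairs $(a,A)$ with $(s,A)\in R_a$.
  \end{enumerate}
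\end{proposition}
\begin{proof}
  Fix a winning strategy with at most $4^K$ memory states, by
  Lemma~\ref{P:double}(2). Let $W$ be the set of pairs $s=(q,z)$ of a
  position and a memory state that occur in plays following it. For
  each $s\in W$, fix a witness $(\lambda_s,f_{s,1},f_{s,2})$ for the
  prescribed move, and let $(q,B_s)\in T$ be the pair it determines.
  The valuation at $s$ is $\lambda_s$.

  Let $e,e'\in B_s$ have modal nodes of types $\dia{a}$ and $[a]$,
  respectively. Arrange them into a match, putting $e$ first if their
  tags agree. Write $s(e,e')\in W$ for the position and memory state
  reached from $s$ when Adam replies with this match. Define
  \begin{align*}
    N(s,e)&=\{s(e,e')\mid e'\in B_s\text{ is of type }[a]\},\\
    R_a&=\{(s,N(s,e))\mid s\in W\text{ and }e\in B_s\text{ is of type }\dia{a}\}.
  \end{align*}
  Then (3) holds. We claim that each $s\in W$ satisfies the nodes in
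  both slots of its position. This implies (1) and (2).

  In the evaluation game, Eve maintains a slot $i$ such that, at the
  start and after each modal step, the play is at $(s,u_i)$, where
  $u_i$ is the node in slot $i$ of the current state $s$. From there
  she follows $f_{s,i}$. If the play reaches a leaf, or never reaches
  a modal node, she wins by safety. Otherwise it reaches a modal node
  $m$. Let $k$ be the greatest priority on the path taken from $u_i$
  to $m$. Then $e=(i,m,k)$ lies in $B_s$, and there are two cases.
  \begin{itemize}
  \item If $m$ is of type $\dia{a}$, Eve chooses $N(s,e)$. Unless Adam
    is stuck, he chooses a state of the form $s(e,e')$, and Eve fixes
    such an $e'$.
  \item If $m$ is of type $[a]$, then Adam, unless he is stuck,
    chooses a set of the form $N(s,e')$. Eve fixes such an $e'$ and
    chooses $s(e',e)$.
  \end{itemize}
  In both cases, her new slot is the place of $e$ in the match formed
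  by $e$ and $e'$. This slot of the new state holds $m^+$, as
  required.

  It remains to consider plays with infinitely many modal steps.
  Prefix their matches by a finite sequence of matches that leads,
  under the fixed strategy, from $q^0$ to the starting state. This
  gives an infinite play of $\Gamma(G,r)$ that follows the strategy.
  The slots maintained by Eve satisfy the thread equation, so they
  form the tail of a thread. This thread is even by
  Proposition~\ref{P:threads}. From some time onwards, its priorities
  are the maxima of the segments between the modal steps of the
  evaluation play. Hence Eve wins that play.
\end{proof}

Property (2) allows us to remove global assumptions. Let $r$ and $g$
be nodes of $G$. Form $G'$ by adding a $\wedge$-node $o$ with priority
$K$ and single successor $g$, and, for each $v\in V$, a $\wedge$-node
$v'$ with priority $0$ and successors $v$ and $o$. Then replace the
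successor $v$ of each modal node by $v'$. Thus $G'$ has $2|V|+1$ nodes
and the same bound $K$.

\begin{lemma}\label{P:global}
  The following statements are equivalent:
  \begin{enumerate}
  \item in some model, $r$ holds at some state and $g$ at all states,
    both evaluated in $G$;
  \item Eve wins $\Gamma(G',r')$.
  \end{enumerate}
  If they hold, the model in \textup{(1)} can be taken to be the one
  that Proposition~\ref{P:model} provides for $G'$ and $r'$.
\end{lemma}
\begin{proof}
  Assume (1), with $w_0\models r$. Let Eve use her positional winning
  strategy for $G$ in the evaluation game for $G'$ from $(w_0,r')$.
  Since $g$ holds everywhere, each position $(w,v)$ with $v\in V$ that
  occurs is winning for her in $G$. So she wins all finite plays. She
  wins plays that visit $o$ infinitely often, because $K$ is even and
  maximal. Any other infinite play is eventually a play for $G$ that
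  follows her strategy, with nodes of priority $0$ inserted, and she
  wins it too. Proposition~\ref{P:sound} now gives (2).

  Assume (2) and take the model from Proposition~\ref{P:model}. In
  $G'$, each of its states satisfies a node of the form $v'$, and
  therefore $g$. Some state satisfies $r'$, and therefore $r$. Truth
  of a node of $V$ in $G'$ implies its truth in $G$, because Adam is
  free never to move to $o$.
\end{proof}

\begin{corollary}\label{P:small}
  If a node of a parity formula is satisfiable, with or without
  another node as global assumption, then it is so in a model with
  $2^{O(K)}|V|^2$ states.
\end{corollary}


\section{Up-Closure and Ordered Strategies}\label{S:upper}

The satisfiability game has polynomially many positions, but Eve may
have exponentially many moves. A table of Adam's replies is therefore
too large to guess. Passing to the up-closure shows that a linear
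order can replace it; see~\cite{FiliotJPS26,Ohlmann23} for related
arguments.

\begin{lemma}\label{P:order}
  Adam wins a double parity game if and only if there are a linear
  order on $Q$ and a relation $E\subseteq Q\times Q$ such that
  \begin{enumerate}
  \item if $q$ is $E$-reachable from $q^0$ and $(q,A)\in M$, then
    $A\neq\emptyset$ and $(q,\min A)\in E$,
  \item no infinite $E$-path from $q^0$ has two even colour sequences.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If (1) and (2) hold, Adam wins by always choosing the minimum.

  Conversely, suppose he wins. Then he also wins the game with moves
  $M\para U$: when offered $B$ at $q$, he replies as if he had been
  offered some $A\subseteq B$ with $(q,A)\in M$. By
  Lemma~\ref{P:double}(1) he has a winning strategy $\tau$ in this
  larger game that depends only on the set offered. Extend it so that
  $\tau(B)\in B$ for every nonempty $B\subseteq Q$. Enumerate $Q$ by
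  \begin{equation*}
    B_1=Q,\qquad x_n=\tau(B_n),\qquad B_{n+1}=B_n\setminus\{x_n\},
  \end{equation*}
  and order it by $x_1<x_2<\cdots$.

  If $(q,A)\in M$ and $\min A=x_n$, then $A\subseteq B_n$. Hence
  $(q,B_n)\in M\para U$ and $\tau(B_n)=\min A$. So every partial or
  infinite play of $M$ in which Adam chooses minima visits the same
  positions as a play of $M\para U$ that follows $\tau$. It cannot
  reach a position with a terminal pair, and if it is infinite, Adam
  wins it. Therefore
  $E=\{(q,\min A)\mid (q,A)\in M\wedge A\neq\emptyset\}$ satisfies (1)
  and (2).
\end{proof}

\begin{proposition}\label{P:upper}
  Satisfiability under global assumptions is in $\Pip2$ for parity
  formulas, game logic and the monotone $\mu$-calculus.
\end{proposition}
\begin{proof}
  Translate the formula and the assumption by
  Proposition~\ref{P:translation} and take the disjoint union of the
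  two graphs. By Lemmas~\ref{P:global} and~\ref{P:double}, the input
  is unsatisfiable if and only if Adam wins the resulting
  satisfiability game. This game has polynomially many positions, so
  an order and a relation $E$ as in Lemma~\ref{P:order} have
  polynomial size. Guess them.

  Condition (2) can be checked in polynomial time. It fails precisely
  if, for some even $k$ and $l$, the restriction of $E$ to the
  positions with $c_1\le k$ and $c_2\le l$ has a strongly connected
  component that contains an edge, is $E$-reachable from $q^0$, and
  contains a position with $c_1=k$ and one with $c_2=l$.

  Condition (1) says that a polynomial-time test succeeds for all
  positions $q$ and all triples $(\lambda,f_1,f_2)$: if $q$ is
  $E$-reachable and the triple is a witness at $q$, then the set $A$
  it determines is nonempty and $(q,\min A)\in E$. Unsatisfiability is
  therefore in $\Sip2$.
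\end{proof}


\section{Parity Loops and Lower Bounds}\label{S:lower}

The lower bound uses the case of Proposition~\ref{P:threads} in which
two threads run side by side. We first express one parity condition by
nested while loops, in a variant of Berwanger's
construction~\cite{Berwanger03}.

Let $\alpha$ be a game and let $P_1,\dots,P_N$ be propositional
formulas of which exactly one is true under each valuation. A state
has priority $k$ if it satisfies $P_k$. We write $P_{<k}$, $P_{\le k}$
and $P_{>k}$ for the evident disjunctions, and also for their sets of
states. In the \emph{repeated game} of $\alpha$ on a model, Eve
chooses at a state $w$ a set $Y$ with $w\in\dia{\alpha}Y$, and Adam
chooses the next state from $Y$. Eve wins an infinite play if and only
if its priority sequence is even. Define $\beta_0=\top?$ and
\begin{equation*}
  \eta_k=(P_k?;\alpha)\cup(P_{<k}?;\beta_{k-1}),\qquad
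  \beta_k=
  \begin{cases}
    (P_{\le k}?;\eta_k)^\ast;P_{>k}? &\text{if $k$ is odd},\\
    \bigl((P_{\le k}?;\eta_k^\dual)^\ast;P_{>k}?\bigr)^\dual &\text{if $k$ is even}.
  \end{cases}
\end{equation*}
Since $\beta_{k-1}$ occurs once in $\beta_k$, the game $\beta_N$ has
polynomial size. By the semantics of iteration and dual,
$\dia{\beta_k}Y$ is the least fixpoint, for odd $k$, and the greatest
fixpoint, for even $k$, of
\begin{equation}\label{eq:loop}
  F(Z)=(P_{>k}\cap Y)\cup(P_k\cap\dia{\alpha}Z)\cup(P_{<k}\cap\dia{\beta_{k-1}}Z).
\end{equation}

\begin{lemma}\label{P:loop}
  In every model, $\dia{\beta_N}\bot$ holds at exactly those states
  from which Eve wins the repeated game of $\alpha$.
\end{lemma}
\begin{proof}
  Stop the repeated game at the first state in $P_{>k}$, possibly the
  initial one, and let Eve win there if and only if that state is in
  $Y$. Let $\Win_k(Y)$ be her winning region in this game. We show
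  $\Win_k(Y)=\dia{\beta_k}Y$ for all $Y$ by induction on $k$. The case
  $k=N$ gives the claim. For $k=0$, both sides are $Y$.

  Let $k>0$. Eve wins from a state in $P_k$ if and only if she can
  choose a subset of $\Win_k(Y)$. She wins from a state in $P_{<k}$ if
  and only if that state lies in $\Win_{k-1}(\Win_k(Y))$. Both
  equivalences hold because deleting a finite prefix of a play does
  not change its winner. By the induction hypothesis, $\Win_k(Y)$ is
  thus a fixpoint of $F$. Let $Z$ be any fixpoint of $F$.

  Suppose $k$ is even. At a state in $Z\cap P_k$, Eve chooses $Z$.
  From a state in $Z\cap P_{<k}$, she follows a winning strategy for
  $\Win_{k-1}(Z)$ until the play leaves $P_{<k}$. In a play starting
  in $Z$, she is never stuck and all states of priority at least $k$
  are in $Z$. If the play is stopped, it is therefore stopped in $Y$.
  An infinite play either sees $k$ infinitely often or eventually
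  follows one of her strategies for $\Win_{k-1}(Z)$. She wins in both
  cases, so $Z\subseteq\Win_k(Y)$.

  Suppose $k$ is odd. A state in $P_k\setminus Z$ is not in
  $\dia{\alpha}Z$, so every set that Eve can choose there has an
  element outside $Z$. Adam chooses one. From a state in
  $P_{<k}\setminus Z$, he has by determinacy a winning strategy in the
  game defining $\Win_{k-1}(Z)$, and he follows it until the play
  leaves $P_{<k}$. By the same case distinction, he wins from every
  state outside $Z$. So $\Win_k(Y)\subseteq Z$.
\end{proof}

Now let $\theta$ be a propositional formula and let $x_1,\dots,x_n$,
with $n\ge1$, be distinguished letters. A \emph{label} is a pair
$\ell=(i,b)$ with $1\le i\le n$ and $b\in\{0,1\}$. Let $x_\ell$ be the
literal stating that $x_i$ has value $b$. With fresh letters
$p_1,\dots,p_{2n-1}$, assign to the $2n$ labels the formulas
\begin{equation*}
  p_1,\qquad \neg p_1\wedge p_2,\qquad\dots,\qquad
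  \neg p_1\wedge\dots\wedge\neg p_{2n-2}\wedge p_{2n-1},\qquad
  \neg p_1\wedge\dots\wedge\neg p_{2n-1}
\end{equation*}
in any order, and write $\chi_\ell$ for the formula assigned to
$\ell$. Each state of a model satisfies exactly one $\chi_\ell$, and
we call $\ell$ its label. Using one atomic game $a$, define
\begin{equation*}
  \alpha_0=\theta?;\bigcap_\ell\,(x_\ell!;a;\chi_\ell?),\qquad
  \alpha_1=\theta?;\bigcap_\ell\,(x_\ell!;a^\dual;(\neg\chi_\ell)!).
\end{equation*}
Thus $w\in\dia{\alpha_0}Y$ means that $\theta$ holds at $w$ and
$w\in\dia{R_a}(\sem{\chi_\ell}\cap Y)$ for every $\ell$ such that
$x_\ell$ is false at $w$. The meaning of $w\in\dia{\alpha_1}Y$ is the
same with $[R_a](\sem{\neg\chi_\ell}\cup Y)$ in place of
$\dia{R_a}(\sem{\chi_\ell}\cap Y)$.

For $b\in\{0,1\}$, give a state with label $(i,b')$ the priority
\begin{equation*}
  \rho_b(i,b')=
  \begin{cases}
    2i &\text{if } b'=b,\\
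    2i-1 &\text{if } b'\neq b.
  \end{cases}
\end{equation*}
Let $\Phi_b$ be the formula $\dia{\beta_{2n}}\bot$ for the game
$\alpha_b$ and the formulas $P_{\rho_b(\ell)}=\chi_\ell$. Put
$\Phi_\theta=\Phi_0\wedge\Phi_1$. This formula has $O(n|\theta|+n^3)$
symbols and can be computed in polynomial time.

\begin{proposition}\label{P:assignments}
  \begin{enumerate}
  \item If $\Phi_\theta$ holds at some state of a model, then for
    every $\xi\in\{0,1\}^n$ the model has a state at which $\theta$
    holds and $x_1,\dots,x_n$ have the values $\xi$.
  \item Suppose each $\xi\in\{0,1\}^n$ extends to a valuation
    $\lambda_\xi$ of the letters of $\theta$ that satisfies $\theta$.
    Then $\Phi_\theta$ has a model in which the valuation at every
    state extends some $\lambda_\xi$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \begin{enumerate}
  \item Let $\Phi_\theta$ hold at $w_0$ and suppose there is no such
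    state for $\xi$. By Lemma~\ref{P:loop}, Eve has winning strategies
    from $w_0$ in both repeated games. We construct one sequence
    $w_0,w_1,\dots$ that is a play following each of them.

    After $w_0,\dots,w_t$, the strategies choose sets $Y_0$ and $Y_1$
    with $w_t\in\dia{\alpha_0}Y_0\cap\dia{\alpha_1}Y_1$. Since
    $\theta$ holds at $w_t$, there is a label $\ell=(i,\xi_i)$ such
    that $x_\ell$ is false at $w_t$. Hence
    \begin{equation*}
      w_t\in\dia{R_a}(\sem{\chi_\ell}\cap Y_0)\cap[R_a](\sem{\neg\chi_\ell}\cup Y_1).
    \end{equation*}
    By Lemma~\ref{P:basic}(3) there is a state
    $w_{t+1}\in Y_0\cap Y_1$ with label $\ell$.

    All labels after the first have the form $(i,\xi_i)$. Let $i$ be
    the greatest index that occurs infinitely often, and let
    $b=1-\xi_i$. The priorities under $\rho_b$ have limit superior
    $2i-1$. So Eve loses this play in the repeated game of $\alpha_b$,
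    a contradiction.
  \item Take as states all pairs $(\xi,\ell)$, where $(\xi,\ell)$ has
    label $\ell$ and its valuation extends $\lambda_\xi$. Let $\xi^i$
    be $\xi$ with the $i$th value flipped. The \emph{successors} of
    $(\xi,\ell)$ are the $n$ states $(\xi^i,(i,1-\xi_i))$. Let $R_a$
    consist of the pairs $(w,\{w'\})$ with $w'$ a successor of $w$.

    In both repeated games, Eve always chooses the set $Y$ of all
    successors. This is legal for $\alpha_0$, since the false literals
    $x_{\ell'}$ are exactly those for which $\ell'$ is the label of a
    successor. It is legal for $\alpha_1$, since $w\in[R_a]Y$. In any
    play, after the initial state, the labels with a given index $i$
    alternate between $(i,0)$ and $(i,1)$. If $i$ is the greatest
    index that occurs infinitely often, both priority sequences
    therefore have limit superior $2i$. Eve wins both games, and
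    $\Phi_\theta$ holds everywhere by Lemma~\ref{P:loop}.\qedhere
  \end{enumerate}
\end{proof}

We can now prove the main result.

\begin{theorem}\label{P:main}
  Satisfiability in game logic and in the monotone $\mu$-calculus is
  $\Pip2$-complete, with or without global assumptions. The lower
  bound holds with a single atomic game.
\end{theorem}
\begin{proof}
  Membership is Proposition~\ref{P:upper}. By
  Proposition~\ref{P:assignments}, a quantified boolean formula
  $\forall\bar x\,\exists\bar y\ \theta$ is true if and only if
  $\Phi_\theta$ is satisfiable, and truth of such formulas is
  $\Pip2$-complete~\cite{Stockmeyer76,Wrathall76}. Writing out the
  fixpoints~(\ref{eq:loop}) turns $\Phi_\theta$ into an equivalent
  $\mu$-calculus formula. This has polynomial length, since $\alpha_0$,
  $\alpha_1$ and the $\beta_k$ are only applied to variables or to
  $\bot$.
\end{proof}

Some presentations of game logic require that every state has a pair
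in each $R_a$ and that no pair is terminal. The theorem holds for
these models as well. The requirement is expressed by the global
assumptions $\dia{a}\top\wedge[a]\top$, and the model in
Proposition~\ref{P:assignments}(2) meets it.

\begin{corollary}\label{P:consequences}
  \begin{enumerate}
  \item Satisfiability in either logic is in $\NP$ if and only if
    $\NP=\coNP$.
  \item For each $n\ge1$ there is a satisfiable game logic formula
    with $O(n^3)$ symbols and alternation depth at most $2n$, all of
    whose models have at least $2^n$ states.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For (1), $\Pip2\subseteq\NP$ is equivalent to $\NP=\coNP$. For (2),
  take $\theta=\top$ in Proposition~\ref{P:assignments}.
\end{proof}

By (2), the polynomial model property of the alternation-free
fragment~\cite{HausmannS20} fails for full game logic, without any
complexity assumption. It also shows that the exponential dependence
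on $K$ in Corollary~\ref{P:small} cannot be avoided.


\section{Universal Modality and Bounded Alternation}\label{S:variants}

The \emph{universal modality} forms a formula $\All\psi$ from a closed
formula $\psi$. It holds at all states if $\psi$ does, and at no state
otherwise. It can be reduced to global assumptions by a standard
guessing argument~\cite{GorankoPassy92,HausmannS20}. In the
alternation-free fragment this guess costs nothing. In the full logics
it costs one level of the polynomial hierarchy.

\begin{theorem}\label{P:universal}
  With the universal modality, satisfiability in game logic and in the
  monotone $\mu$-calculus is $\Sip3$-complete.
\end{theorem}
\begin{proof}
  Let $\Theta$ be a set of subformulas of $\varphi$ of the form
  $\All\psi$. For a subformula $\psi$, obtain $\psi^\Theta$ by
  replacing each outermost $\All$-subformula with $\top$ if it is in
  $\Theta$ and with $\bot$ otherwise. Let $g_\Theta$ be the
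  conjunction of all $\psi^\Theta$ with $\All\psi\in\Theta$. We claim
  that $\varphi$ is satisfiable if and only if, for some $\Theta$,
  each of the formulas
  \begin{equation*}
    \varphi^\Theta\qquad\text{and}\qquad
    \neg\psi^\Theta\quad\text{for subformulas }\All\psi\notin\Theta
  \end{equation*}
  is satisfiable under $g_\Theta$. Given a model of $\varphi$, let
  $\Theta$ consist of the $\All$-subformulas true in it. Conversely,
  take the disjoint union of models for the listed formulas. This
  preserves truth of $\All$-free formulas, because an evaluation play
  stays in one component. By induction on nesting, $\All\psi$ holds in
  the union precisely if it is in $\Theta$. So $\varphi$ holds
  wherever $\varphi^\Theta$ does, which proves the claim. A
  conjunction of polynomially many $\Pip2$ conditions is again in
  $\Pip2$. Guessing $\Theta$ therefore gives membership in $\Sip3$.

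  For hardness, consider
  $\exists\bar z\,\forall\bar x\,\exists\bar y\ \theta$ and the
  formula
  \begin{equation*}
    \Phi_\theta\wedge\bigwedge_j(\All z_j\vee\All\neg z_j).
  \end{equation*}
  In any of its models the values of $\bar z$ are constant, and they
  witness the outer quantifier by
  Proposition~\ref{P:assignments}(1). Conversely, given such witnesses,
  the valuations $\lambda_\xi$ in Proposition~\ref{P:assignments}(2)
  can be chosen to agree on $\bar z$. Truth of quantified boolean
  formulas with this prefix is
  $\Sip3$-complete~\cite{Stockmeyer76,Wrathall76}.
\end{proof}

Next we extend the theorem of Hausmann and Schr\"oder from the
alternation-free fragment to every level of the alternation hierarchy.

\begin{theorem}\label{P:bounded}
  For each fixed bound on the alternation depth, satisfiability in
  game logic and in the monotone $\mu$-calculus is $\NP$-complete.
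  This remains true with global assumptions or the universal modality,
  and for alternation depth at most logarithmic in the input size.
\end{theorem}
\begin{proof}
  Hardness is inherited from propositional logic. For membership,
  first guess $\Theta$ as in the previous proof, if the universal
  modality is present. This leaves polynomially many instances of
  satisfiability under global assumptions, without increasing the
  alternation depth. By Proposition~\ref{P:translation}, $4^K$ is
  polynomial in the input size. By Lemma~\ref{P:global} and
  Proposition~\ref{P:model}(3), each satisfiable instance has a model
  whose states and multirelations can be listed in polynomial space.
  Guess such a model and a positional strategy for Eve in its
  evaluation game. That the strategy wins from the required positions
  is checked in polynomial time, as in Lemma~\ref{P:local}.
\end{proof}


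\section{Equations between Up-Closed Multirelations}\label{S:algebra}

The map $R\mapsto\dia{R}$ identifies the up-closed multirelations on
$W$ with the monotone maps on $2^W$. They form an algebra under the
empty multirelation $0$, union, Parikh's sequential composition, dual
and iteration. The terms of this algebra are the games without tests,
extended by the constant $0=\bot?$.

Furusawa and Struth~\cite{FurusawaS16} show that terminal elements,
vectors and subidentities are three interdefinable representations of
sets of states. In the up-closed case, vectors correspond to constant
maps and subidentities to tests. The vector $\gamma;0$ is the
up-closure of the terminal part of $\gamma$, and intersecting a vector
with the unit $0^\ast$ gives the corresponding test. This lets us
remove formulas from the lower bound.

\begin{corollary}\label{P:equational}
  The equational theory of up-closed multirelations in the signature
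  $(0,\cup,{;},{}^\dual,{}^\ast)$ is $\Sip2$-complete.
\end{corollary}
\begin{proof}
  An equation $\gamma=\delta$ is valid if and only if
  $\dia{\gamma}p\leftrightarrow\dia{\delta}p$ is. Membership thus
  follows from Theorem~\ref{P:main}.

  For hardness, take a fresh atomic game $b_p$ for each letter $p$.
  Translate formulas and games into terms by
  \begin{gather*}
    \bot^\circ=0,\qquad p^\circ=b_p;0,\qquad
    (\neg\varphi)^\circ=(\varphi^\circ)^\dual,\qquad
    (\varphi\vee\psi)^\circ=\varphi^\circ\cup\psi^\circ,\\
    (\dia{\gamma}\varphi)^\circ=\gamma^\circ;\varphi^\circ,\qquad
    (\varphi?)^\circ=\varphi^\circ\cap 0^\ast,\qquad a^\circ=a,
  \end{gather*}
  and homomorphically on the other game operations. The translation
  has linear size. Given multirelations for the atomic games, put
  $\sem{p}=\dia{R_{b_p}}\emptyset$. Every valuation arises in this
  way, by taking $R_{b_p}=\sem{p}\times 2^W$. A simultaneous induction
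  shows that $\dia{\varphi^\circ}Y=\sem{\varphi}$ and
  $\dia{\gamma^\circ}Y=\dia{\gamma}Y$ for all $Y$. Hence $\varphi$ is
  valid if and only if the equation $\varphi^\circ=0^\dual$ is, and
  validity in game logic is $\Sip2$-hard by Theorem~\ref{P:main}.
\end{proof}


\section{Conclusion}\label{S:conclusion}

Satisfiability in game logic and in the monotone $\mu$-calculus lies
at the second level of the polynomial hierarchy. Each of the two
quantifiers has a clear source. The inner one ranges over valuations
and choices at a single state, as it does in propositional logic. The
outer one comes from two threads that run side by side under different
parity conditions. It disappears when the alternation depth is
bounded. The contrast with relational models, where both logics are
$\EXP$-complete, comes from the modal step: a relational successor
inherits all box obligations, whereas here it inherits only one.

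Two questions are left open. Corollary~\ref{P:equational} uses the
constant $0$ to define tests, and we do not know whether the lower
bound holds without it. It would also be interesting to apply the
analysis of threads to other fixpoint logics whose modal rules pass on
a bounded number of formulas.


\end{document}
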